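\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\bD}{{\bf D}}
\newcommand{\bE}{{\bf E}}
\newcommand{\bP}{{\bf P}}
\newcommand{\bx}{{\bf x}}
\newcommand{\sK}{{\sf K}}
\newcommand{\sE}{{\sf E}}
\begin{document}
\title{Nonperturbative static potential in topologically massive Born-Infeld theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the energy of two opposite static charges in $(2+1)$-dimensional Born-Infeld-Chern-Simons theory without expanding in the Born-Infeld parameter $\beta$. The potential is finite, increasing and concave. At short distances it is linear, with slope $\beta e$. At long distances it has the Yukawa form, with an effective charge that saturates at a critical value of the source. For weak nonlinearity we obtain a closed expression whose error is bounded uniformly in the separation $L$. It shows that the Thirring-like $1/L^2$ term found earlier lacks a logarithm and does not describe the limit $L\to0$.
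\end{abstract}
\pacs{11.10.Ef, 11.10.Kk, 11.10.Lm}
\maketitle

\section{INTRODUCTION}

In three spacetime dimensions a Chern-Simons term gives the photon a mass $\theta$ without breaking gauge invariance \cite{Deser}. A static charge then carries magnetic flux, and the logarithmic Coulomb potential is screened. The energy of a point charge still diverges.

This divergence is absent in the electrodynamics of Born and Infeld \cite{Born}, which also governs gauge fields on D-branes \cite{Tseytlin}. The theory with both ingredients is equivalent to a nonlinear self-dual model \cite{Tripathy}. Gaete \cite{Gaete} computed its static potential to lowest order in $1/\beta^2$, by adding the potentials of two isolated charges. For charges $\pm e$ at a short distance $L$ he found
\begin{equation}
\frac{e^2}{\pi}\ln(\theta L)-\frac{e^4}{16\pi^3\beta^2L^2},\label{old}
\end{equation}
which he identified with the potential of $QED_3$ with a Thirring interaction. The later nonperturbative work known to us concerns a single charge. The radial equations were integrated numerically in Ref.~\cite{Assis}, and a charged solution of finite energy was studied in Ref.~\cite{Nastase}.

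More is known when $\theta=0$. The planar problem can then be treated by complex analysis, as shown by Pryce \cite{Pryce} and developed by Ferraro \cite{Ferraro}. The field of two opposite charges is a maximal surface with two conical points, of the kind studied in Ref.~\cite{Lopez}. Logarithmic corrections for a pair of charges appear in Ref.~\cite{Lipchak}, and the short-distance force between like charges is given in Ref.~\cite{Milgrom}. There is also a variational theory of point sources \cite{Simon,Kiessling,Byeon}. The complex method does not apply once $\theta\neq0$.

In this paper we treat the two-charge problem with $\theta\neq0$ by enclosing its energy between two variational bounds. For every value of the couplings we prove that the potential is concave and find its behavior at short and long distances, Eqs.~(\ref{short}) and (\ref{long}). For weak nonlinearity we obtain a single formula valid at all distances, Eq.~(\ref{uniform}), which extends and corrects (\ref{old}). We also find a critical charge, above which a point source has no state of least energy. The $\theta=0$ field is an input to our estimates, and we claim no novelty for it.

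\section{INTERACTION ENERGY}

\subsection{Hamiltonian and energy bounds}

We consider the Lagrangian
\begin{equation}
{\cal L}=\beta^2\Big\{1-\sqrt{1+F_{\mu\nu}F^{\mu\nu}/2\beta^2}\Big\}+\frac{\theta}{4}\varepsilon^{\mu\nu\lambda}A_\mu F_{\nu\lambda}-A_0J^0,\qquad\theta>0.
\end{equation}
We set $\beta=1$ and restore it in the main results. The Hamiltonian density and Gauss' law are \cite{Gaete}
\begin{equation}
h(\bD,B)=\sqrt{(1+\bD^2)(1+B^2)}-1,\qquad\nabla\cdot\bD+\theta B=J^0.\label{gauss}
\end{equation}
Place charges $\pm e$, with $e>0$, at $\bx_\pm=(\pm L/2,0)$. The static potential $V(L)$ is the infimum of $\int h\,d^2x$ over all locally integrable fields that obey Gauss' law as distributions. It includes the self-energies. The same infimum for one charge is denoted by $M(e)$.

We write $a=e/2\pi\beta$ for the Born radius, $r_\pm=|\bx-\bx_\pm|$, and $r$ for the distance to the nearest charge. The constants implied by $O$ and $\lesssim$ are absolute, except in Secs.~\ref{one} and \ref{far}, where they may depend on $\theta a$.

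The density $h$ is not convex. However,
\begin{equation}
F(\bE,H)=1-\sqrt{(1-\bE^2)(1-H^2)},\qquad|\bE|,|H|\le1,
\end{equation}
is convex, and strictly so in the interior, because the square root is a geometric mean of strictly concave functions. Put $N=\sqrt{1+\bD^2-H^2}$. The Cauchy-Schwarz inequality gives $\bE\cdot\bD+1-F\le N$ and $HB+N\le1+h$. Therefore
\begin{equation}
\bE\cdot\bD+HB-F(\bE,H)\le h(\bD,B).\label{young}
\end{equation}
Equality holds exactly when the constitutive relations
\begin{equation}
\bE=\bD/N,\qquad B=H/N\label{const}
\end{equation}
are satisfied. They imply $(\bE,H)=\nabla h$ and, for $|\bE|,|H|<1$, also $(\bD,B)=\nabla F$.

Call a function $u$ admissible if $u$ and $\nabla u$ are square integrable, $|\nabla u|\le1$ and $\theta|u|\le1$. Fields of finite energy lie in $L^1+L^2$, so Gauss' law may be tested against $u$. Integrating (\ref{young}) with $\bE=-\nabla u$ and $H=\theta u$, we obtain
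\begin{equation}
{\cal J}[u]\equiv\int\big\{J^0u-F(-\nabla u,\theta u)\big\}\le V\le\int h(\bD,B)\label{bounds}
\end{equation}
for every admissible $u$ and every $(\bD,B)$ obeying Gauss' law. The same holds for $M$.

With this $\bE$ and $H$, Eqs.~(\ref{gauss}) and (\ref{const}) are the static field equations. A finite-energy solution with $u$ admissible and $|\bE|,|H|<1$ almost everywhere saturates (\ref{bounds}). It is therefore the unique minimizer of the energy, and its $u$ is the unique maximizer of ${\cal J}$.

\subsection{One charge}\label{one}

Here we also set $\theta=1$. For a radial potential $u=\phi(r)$ and $y=rD$, the field equations are \cite{Assis}
\begin{equation}
\phi'=-\frac{y}{\sqrt{y^2+r^2(1-\phi^2)}},\qquad y'=-\frac{r^2\phi}{\sqrt{y^2+r^2(1-\phi^2)}}.\label{radial}
\end{equation}
This system is regular at the origin for data $\phi(0)=s\in(0,1]$ and $y(0)=\alpha>0$. The charge is $e=2\pi\alpha$.

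Both functions decrease while they are positive, and they cannot vanish together at finite $r$. Hence the conditions ``$\phi$ vanishes first'' and ``$y$ vanishes first'' define disjoint open sets of data. Fix $s$. For large $\alpha$ the bound $-yy'\le r^2$ keeps $y$ large on $r\le2$, so $\phi$ vanishes first. For small $\alpha$, the bound $\phi\ge s-r$ keeps $-y'$ above a fixed positive constant on $s/4<r<s/2$, so $y$ vanishes first. For some $\alpha$, then, both stay positive for all $r$. Both tend to zero, since a positive limit of either would make the derivative of the other nonintegrable.

For such a solution $(D-\phi)'=(D-\phi)/N-D/r$. If $D\le\phi$ at some point, $D-\phi$ would decrease from there on and could not tend to zero. Thus $D>\phi$ and $N>1$. It follows that $-\phi'=D/N>\phi$, because $D^2-N^2\phi^2=(D^2-\phi^2)(1-\phi^2)$. Integrating this inequality and the identity $yy'=r^2\phi\phi'$, we find
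\begin{equation}
s-r<\phi<s\exp(-r),\qquad\alpha^2=2\int_0^\infty r\phi^2dr.\label{alpha}
\end{equation}
Also $y\le(1+r)\exp(-r)$. The solution has finite energy and is the ground state.

For two distinct solutions of this kind, with differences denoted by $\Delta$, an integration by parts and the strict convexity of $F$ give
\[
2\pi\,\Delta\alpha\,\Delta s=\int(\Delta\bE\cdot\Delta\bD+\Delta\phi\,\Delta B)\,d^2x>0.
\]
So $\alpha$ is a strictly increasing function of $s$. It is continuous because its graph is closed, and $\alpha\to0$ as $s\to0$ by (\ref{alpha}). These solutions therefore cover exactly the range $0<e\le e_c$, where $e_c$ corresponds to $s=1$. From (\ref{alpha}),
\begin{equation}
\frac{2\pi\beta}{\sqrt6\,\theta}<e_c<\frac{2\pi\beta}{\sqrt2\,\theta}.\label{ec}
\end{equation}
Among them, only the critical one has $H\to\beta$ at the charge, the behavior described in Ref.~\cite{Assis}.

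To find the far field, write $\phi=c_1K_0+c_2I_0$ and $D=c_1K_1-c_2I_1$, in terms of modified Bessel functions. Then $c_1=r(\phi I_1+DI_0)$ and $c_2=r(\phi K_1-DK_0)$, and (\ref{radial}) gives
\[
c_1'=r(1-1/N)(DI_1+\phi I_0),\qquad c_2'=r(1-1/N)(DK_1-\phi K_0).
\]
We have $c_1(0)=\alpha$, $c_2(\infty)=0$ and $1-1/N=O(\exp(-2r))$. Hence
\begin{equation}
(\phi,D)=\frac{e_*}{2\pi}(K_0,K_1)+O(\exp(-3r)),\quad
e_*=e+2\pi\!\int_0^\infty\! r\Big(1-\frac1N\Big)(DI_1+\phi I_0)\,dr>e.\label{estar}
\end{equation}

Now let $e>e_c$, and let $(\phi,y_c)$ be the critical solution. Inserting $\phi$ in (\ref{bounds}) gives $M(e)\ge M(e_c)+e-e_c$. For the opposite bound, fix a small $\delta$ and put $y=y_c+(e-e_c)(1-r/\delta)_+/2\pi$. Let $\chi(r)$ fall smoothly from $1$ at $r=\delta$ to $0$ at $r=2\delta$, and let $\tau={\rm sgn}\sin n\vartheta$ in polar coordinates. The fields
\begin{equation}
rD_r=y(1-\chi\tau),\qquad rB=-y'(1+\chi\tau),\qquad D_\vartheta=(\chi'y+2\chi y')\int_0^\vartheta\tau\,d\vartheta'\label{comb}
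\end{equation}
obey Gauss' law with charge $e$ and equal the critical fields for $r>2\delta$. At fixed $\delta$, $D_\vartheta\to0$ uniformly as $n\to\infty$. The product $D_rB$ vanishes for $r<\delta$, and $|B|\le2$ for $r>\delta$. Since $h\le|\bD|+|B|+|\bD||B|$, the energy in $r<2\delta$ is at most $e-e_c+O(\delta)$ for large $n$. Letting $\delta\to0$, we obtain
\begin{equation}
M(e)=M(e_c)+\frac{\beta}{\theta}(e-e_c),\qquad e\ge e_c.\label{mass}
\end{equation}
For $e>e_c$ this infimum is not attained. A minimizer would saturate (\ref{young}) together with $\phi$, and so would be the critical field, whose charge is $e_c$. In the trial fields (\ref{comb}) the excess charge is screened by a magnetic flux $(e-e_c)/\theta$ that shrinks to a point. We put $e_*=e_*(e_c)$ in this range.

\subsection{Two charges: ground state and concavity}\label{two}

We first show, still with $\theta=1$, that for $e<e_c$ the infimum $V$ is the energy of a classical solution. Since $F$ is convex and $F\ge(\bE^2+H^2)/2$, the functional ${\cal J}$ has a maximizer $u$. Let $\phi_\pm=\phi(r_\pm)$, and let ${\cal J}_+$ be the functional for the positive charge alone. Comparing the source terms, we see that
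\[
{\cal J}[\min(u,\phi_+)]+{\cal J}_+[\max(u,\phi_+)]\ge{\cal J}[u]+{\cal J}_+[\phi_+].
\]
So $\max(u,\phi_+)$ maximizes ${\cal J}_+$ and must equal $\phi_+$. In the same way $u\ge-\phi_-$, and therefore $|u|\le s<1$.

The quantity $1-F$ is the area element of the graph $t=u(\bx)$ in the metric $\sqrt{1-t^2}\,(d\bx^2-dt^2)$. Away from the charges this graph locally maximizes area. We use Bartnik's theorem \cite{Bartnik}: in a smooth spacetime, a weakly spacelike hypersurface that locally maximizes area is smooth and spacelike, except along null geodesic segments contained in it. In our metric these are straight segments along which $u$ has slope one.

We exclude them by a two-dimensional integrability argument, in the spirit of Ref.~\cite{Byeon}. Let $(\bD,B)=\nabla F$. The inequality ${\cal J}[(1-t)u]\le{\cal J}[u]$ and Fatou's lemma give $\int(\bE\cdot\bD+HB)<\infty$. Thus $(1-|\nabla u|^2)^{-1/2}$ is locally integrable. Suppose that in some Cartesian frame $u(x_1,0)=u(0,0)+x_1$ for $|x_1|\le2\delta$. The Lipschitz bound, applied from the two endpoints, gives $\int_{-\delta}^\delta(1-\partial_1u)\,dx_1\le x_2^2/\delta$. As $1-|\nabla u|^2\le2(1-\partial_1u)$, Jensen's inequality yields
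\[
\int_{-\delta}^{\delta}(1-|\nabla u|^2)^{-1/2}dx_1\ge2\delta^2/|x_2|.
\]
This is not integrable in $x_2$, a contradiction.

Hence $u$ is smooth, with $|\nabla u|<1$, away from the charges. We may now vary it by any test function that is constant near each charge. As $\bD$ is locally integrable, this gives Gauss' law with the full charges $\pm e$. By Sec.~II\,A, the solution is the unique ground state.

Next we prove concavity, for every $e$, by adapting the reflection argument of Bachas \cite{Bachas}. Let $W(d)$ be the infimum of the energy in a half-plane with one charge at distance $d$ from the edge, and no condition on the edge. Reflect such a field so that the normal component of $\bD$ is even, while its tangential component and $B$ are odd. No charge appears on the edge, so $V(2d)\le2W(d)$. Conversely, cutting a two-charge field along a line between the charges gives $V(d_1+d_2)\ge W(d_1)+W(d_2)$. Therefore
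\begin{equation}
V(d_1+d_2)\ge\tfrac12\big[V(2d_1)+V(2d_2)\big].\label{concave}
\end{equation}
Since $0\le V\le2M(e)$, it follows that $V$ is concave and nondecreasing on $L>0$.

\subsection{The reference field}

We need the field at $\theta=0$, with estimates uniform in $L/a$. We use the representation of Refs.~\cite{Pryce,Ferraro}. Let $\sK,\sE$ be the complete elliptic integrals of modulus $k\in(0,1)$, and $\sK',\sE'$ those of modulus $k'=\sqrt{1-k^2}$. Put $\lambda=2\sK/e\ge1/2a$ and $u_m=\sK'/2\lambda$. On the cylinder $w=u+iv$, with $|u|\le u_m$ and $v$ taken modulo $e$, define $z=x_1+ix_2$ by
\begin{equation}
g=k\,{\rm sn}^2(i\lambda w,k),\qquad dz=\tfrac12\big(dw/g+\bar g\,d\bar w\big),\qquad z(ie/2)=0.\label{map}
\end{equation}
With $X={\rm sn}(\lambda v,k)$, $T={\rm sc}(\lambda u,k')$ and $\sigma^2=X^2+T^2$, the addition theorem gives
\begin{equation}
|g|=\frac{k\sigma^2}{1+k^2X^2T^2},\qquad1-|g|=\frac{(1-kX^2)(1-kT^2)}{1+k^2X^2T^2}.\label{modg}
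\end{equation}
Here $kT^2\le1$, with equality only on the two boundary circles. So $|g|<1$ inside, while on the boundary $|g|=1$ and $dz=0$. The only zero of $g$ is the double zero at $w=0$, where the even function $1/g$ has no residue. Thus $z$ is single valued.

Collapsing each boundary circle to a point turns the cylinder into a sphere. On it $z$ has one simple pole, and its Jacobian $(1-|g|^4)/4|g|^2$ is positive except at the collapsed points. The map has degree one, and so identifies the punctured open cylinder with the plane minus two points.

Along $v=e/2$ we have $g=k/{\rm dn}^2(\lambda u,k')$. Integrating $dz$ along this line places the two points at $\pm L/2$, with $L=\sE'/k\lambda$. This length decreases from $\infty$ to $0$ as $k$ increases.

Let $u_0(\bx)={\rm Re}\,w$, $\bE_0=-\nabla u_0$ and $\bD_0=\bE_0/\sqrt{1-\bE_0^2}$. Inverting (\ref{map}), we find $\partial_1u_0-i\partial_2u_0=2g/(1+|g|^2)$, and hence
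\begin{equation}
\bD_0\,d^2x=-\frac{\partial\bx}{\partial u}\,du\,dv,\quad
\bD_0\cdot\bE_0\,d^2x=du\,dv,\quad
h(\bD_0,0)\,d^2x=\frac{1+|g|^2}{2}\,du\,dv.\label{forms}
\end{equation}
The first relation gives $\nabla\cdot\bD_0=J^0$. The period $A=\int_0^eg\,dv=e(\sK-\sE)/k\sK$ does not depend on $u$. Stokes' theorem applied to $d(zg\,dw)=i|g|^2du\wedge dv$ gives $\int|g|^2du\,dv=LA$. The energy of the field is therefore $V_0=eu_m+LA/2$, that is,
\begin{equation}
V_0=\frac{e^2}{4}\left[\frac{\sK'}{\sK}+\frac{\sE'(\sK-\sE)}{k^2\sK^2}\right],\qquad L=\frac{e\,\sE'}{2\beta k\sK}.\label{V0}
\end{equation}
The standard expansions at $k\to1$ and $k\to0$ give, with $\ell=\ln(2L/a)$,
\begin{align}
V_0&=\beta eL-\frac2\pi\beta^2L^2+O\big(\beta eL\exp(-\pi^2a/L)\big),&&L\le a,\label{V0s}\\
V_0&=\frac{e^2}{2\pi}\Big[\ell+\frac12-\frac{a^2}{L^2}\Big(\ell-\frac14\Big)+O\Big(\frac{a^4\ell^2}{L^4}\Big)\Big],&&L\ge a.\label{V0l}
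\end{align}

We turn to the estimates. By (\ref{modg}), $k\sigma^2/2\le|g|\le k\sigma^2$. Also $dT/du\ge\lambda\sqrt{1+T^2}$, and $|dz|\le|du|/|g|$ at fixed $v$. Following a line of constant $v$ to the boundary, we get
\[
r\le\frac{2}{k\lambda}\int_{|T|}^\infty\frac{dt}{(X^2+t^2)\sqrt{1+t^2}}\le\frac{2}{k\lambda}\min\Big(\frac{\pi}{2\sigma},\frac1{\sigma^2}\Big).
\]
Let $p=\pi/k\lambda^2=\pi kL^2/\sE'^2\le\pi L^2$. Since $\lambda|u|\le\sigma$, we conclude that
\begin{equation}
|g|\le\min(4a/r,\ \pi p/r^2),\qquad|u_0|\le\min(L/2,\ p/r).\label{point}
\end{equation}
The same bound gives $\sigma\le\pi L/r$, so $|\lambda w|\lesssim L/|\bx|$ for $|\bx|\ge c_0L$, with $c_0$ a large absolute constant. There $g=-k\lambda^2w^2[1+O(|\lambda w|^2)]$ uniformly in $k$, and $z$ is odd in $w$. Hence
\begin{equation}
u_0=u_d+O(L^4/|\bx|^3),\qquad u_d=\frac{p\,x_1}{2\pi|\bx|^2}.\label{dipole}
\end{equation}
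Finally, $u_0$ varies by at most $2t$ on any disc of radius $t$. By (\ref{forms}),
\begin{equation}
\int_{\rm disc}\bD_0\cdot\bE_0\,d^2x\le2et.\label{disc}
\end{equation}

We now put (\ref{bounds}) in a form adapted to this field. If $\nabla^2\psi=\theta B$, then $\bD=\bD_0-\nabla\psi$ and $B$ obey Gauss' law. The Hessian of $h(\cdot,0)$ is at most the identity, and $h(\bD,B)\le h(\bD,0)+[1+h(\bD,0)]B^2/2$. Thus
\begin{equation}
V\le V_0+\int\Big\{-\bE_0\cdot\nabla\psi+\tfrac12|\nabla\psi|^2+\tfrac12B^2+\tfrac12h(\bD,0)B^2\Big\}.\label{up}
\end{equation}
On the other side, $F(\bE,H)\le F(\bE,0)+(H^2+H^4)/2$. For admissible $u=u_0+\xi$ this gives
\begin{equation}
V\ge V_0-\int\Big\{R+\tfrac12\theta^2u^2+\tfrac12\theta^4u^4\Big\},\label{low}
\end{equation}
where $R=F(\bE_0-\nabla\xi,0)-F(\bE_0,0)+\bD_0\cdot\nabla\xi$. The remainder $R$ vanishes where $\nabla\xi=0$. Where $|\bE_0|+|\nabla\xi|\le9/10$, it equals $\frac12|\nabla\xi|^2[1+O(\bE_0^2+|\nabla\xi|^2)]$.

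\subsection{Short distances}

Let $\theta L$ be small and $e$ arbitrary. Let ${\cal A}$ be the annulus $c_0L<|\bx|<1/\theta$, and put
\[
Q=\frac{\theta^2}{2}\int_{\cal A}u_d^2=\frac{\theta^2p^2}{8\pi}\ln\frac1{\theta L}+O(\theta^2L^4).
\]

In (\ref{low}), take for $u$ the function $u_0$, cut off smoothly between $|\bx|=1/\theta$ and $2/\theta$. By (\ref{point}), $|\nabla\xi|\lesssim L^2/|\bx|^2$ for $|\bx|\ge1/\theta$, so $\int R\lesssim\theta^2L^4$. By (\ref{point}) and (\ref{dipole}), the other two terms add up to $Q+O(\theta^2L^4)$.

In (\ref{up}), take $B=\theta u_d$ on ${\cal A}$ and $B=0$ elsewhere, and let $\psi$ vanish at infinity. The Poisson integral gives $|\nabla\psi|\lesssim\theta^2L^2\ln(2/\theta|\bx|)$ for $|\bx|\le1/\theta$. Since $\int B=0$, it gives $|\nabla\psi|\lesssim L^2/|\bx|^2$ outside. The second and fourth terms of the integral are therefore $O(\theta^2L^4)$. The third is $Q$, and the first is $-\theta\int u_0B=-2Q+O(\theta^2L^4)$.

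The two bounds agree, and
\begin{equation}
V=V_0-\frac{\beta^2\theta^2p^2}{8\pi}\ln\frac1{\theta L}+O(\beta^2\theta^2L^4).
\end{equation}
For $L\le a$ we have $p=(4L^2/\pi)[1+O(\exp(-\pi^2a/L))]$. With (\ref{V0s}) we obtain, as $L\to0$ at any fixed couplings,
\begin{equation}
\boxed{\,V=\beta eL-\frac2\pi\beta^2L^2-\frac{2}{\pi^3}\beta^2\theta^2L^4\ln\frac1{\theta L}+O(\beta^2\theta^2L^4).\,}\label{short}
\end{equation}

\subsection{Weak nonlinearity, all distances}

Now let $\theta a$ be small and $L$ arbitrary, and put $\Lambda=\ln(1/\theta a)$. We first reduce $V-V_0$ to a quadratic expression, which we then evaluate.

Let $G=K_0(\theta|\bx|)/2\pi$ be the Green function of $\theta^2-\nabla^2$. Define $\psi=-\theta^2G*u_0$ and $f=u_0+\psi$. Then $\nabla^2\psi=\theta^2f$, $\nabla\psi=\theta^2G*\bE_0$ and $f=G*\nabla\cdot\bE_0$. Inserting $|\bE_0|\le\min(1,8a/r)$ in these convolutions gives
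\begin{equation}
|\nabla\psi|\lesssim\frac{a\theta}{1+\theta r},\qquad|f|\lesssim a\ln\Big(1+\frac1{\theta(r+a)}\Big).\label{psi}
\end{equation}
Write $\langle{\bf X},{\bf Y}\rangle=\theta^2\int{\bf X}\cdot(G*{\bf Y})$. By Fourier transformation,
\[
2S\equiv\langle\bE_0,\bE_0\rangle=\int\bE_0\cdot\nabla\psi=\int(|\nabla\psi|^2+\theta^2f^2).
\]

With $B=\theta f$, the first three terms of the integral in (\ref{up}) add up to $-S$. In the last we use $h(\bD,0)\le2\bD_0\cdot\bE_0+|\nabla\psi|^2$. By (\ref{disc}) and (\ref{psi}), the region $r\le8a$ contributes $O(\theta^2a^4\Lambda^2)$. For $r\ge8a$ we have $|g|\le1/2$ and $h(\bD,0)\lesssim a^2/r^2$, so this region contributes $O(\theta^2a^4\Lambda^3)$.

In (\ref{low}), take $\xi=\psi$, modified within a distance $O(a)$ of the charges so that it is locally constant on $r\le8a$. A cutoff achieves this with $|\nabla\xi|\lesssim a\theta$ and $|\xi-\psi|\lesssim a^2\theta$. (Use one disc if $L\le40a$ and two otherwise.) Since $|\bE_0|\le4/5$ for $r\ge8a$, the function $u=f+\xi-\psi$ is admissible. From (\ref{psi}),
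\[
\int R=\tfrac12\int|\nabla\psi|^2+O(\theta^2a^4\Lambda),\qquad
\int(\theta^2u^2+\theta^4u^4)=\theta^2\int f^2+O(\theta^2a^4).
\]
Together, the two bounds give
\begin{equation}
V=V_0-S+O(\theta^2a^4\Lambda^3).\label{VS}
\end{equation}

To evaluate $S$, introduce the polarization $\bP=\bD_0-\bE_0$. The longitudinal part of $\bD_0$ is the Coulomb field $\bE_C$ of the two charges. Hence $\bE_0=\bE_C-\bP_\parallel$, and
\begin{equation}
S=\tfrac12\langle\bE_C,\bE_C\rangle-\langle\bP,\bE_C\rangle+\tfrac12\langle\bP_\parallel,\bP_\parallel\rangle.\label{S}
\end{equation}
The first term is
\[
\frac{e^2}{2\pi}\int_0^\infty\frac{\theta^2[1-J_0(\kappa L)]}{\kappa(\kappa^2+\theta^2)}\,d\kappa=\frac{e^2}{2\pi}Y(\theta L),\qquad Y(t)=K_0(t)+\ln\frac t2+\gamma,
\]
where $\gamma$ is Euler's constant.

We have $|\bP|\le\bD_0\cdot\bE_0$ everywhere and $|\bP|\lesssim a^3/r^3$ for $r\ge8a$. By (\ref{disc}), $\int|\bP|\lesssim a^2$ and $G*|\bP|\lesssim a^2\Lambda$. The third term of (\ref{S}) is at most $\frac12\langle\bP,\bP\rangle\lesssim\theta^2a^4\Lambda$.

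The second term involves a cancellation. We have $\langle\bP,\bE_C\rangle=\int\bP\cdot\nabla\eta$, with $\eta=a[Y(\theta r_+)-Y(\theta r_-)]$. The gradient $\nabla\eta$ takes the same value ${\bf n}$ at both charges. Put $\omega(t)=t\ln(1+1/t)$. The bounds $|Y'|\lesssim1$ and $|Y''|+|Y'|/t\lesssim\ln(2+1/t)$ give
\[
|{\bf n}|\lesssim a\theta\,\omega(\theta L),\qquad|\nabla\eta-{\bf n}|\lesssim a\theta\,\omega(\theta r).
\]
Splitting the integral at $r=8a$, we get $\int|\bP||\nabla\eta-{\bf n}|\lesssim\theta^2a^4\Lambda^2$.

It remains to bound ${\bf n}\cdot\int\bP$. For $L\le a$, the estimate $\int|\bP|\lesssim a^2$ gives $O(\theta^2a^4\Lambda)$. For $L\ge a$ we use the identity $(P_1-iP_2)\,d^2x=-g\,du\,dv$, which gives $|\int\bP|=2u_mA$. Here $A\le ek\le\pi ea/L$. Also $u_m\lesssim a\ln(2L/a)$, by integrating the bound on $\bE_0$ between the charges. Thus
\[
\Big|{\bf n}\cdot\int\bP\Big|\lesssim\theta^2a^4\ln\Big(1+\frac1{\theta L}\Big)\ln\frac{2L}{a}\lesssim\theta^2a^4\Lambda^2.
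\]

Inserting these results in (\ref{VS}), we conclude that for small $\theta a$, uniformly in $0<L<\infty$,
\begin{equation}
\boxed{\,V=V_0(L)-\frac{e^2}{2\pi}\Big[K_0(\theta L)+\ln\frac{\theta L}{2}+\gamma\Big]+O\Big(e^2\theta^2a^2\ln^3\frac1{\theta a}\Big),\,}\label{uniform}
\end{equation}
where $V_0$ is given by (\ref{V0}).

\subsection{Long distances}\label{far}

Finally let $L\to\infty$ at arbitrary fixed couplings, with $\theta=1$. Let $\Omega$ be the half-plane $x_1>0$. Let $(\phi_+,\bD_+,B_+)$ be the solution of Sec.~\ref{one} with charge $\min(e,e_c)$, centered at $\bx_+$. Put $f_\pm=e_*K_0(r_\pm)/2\pi$. Green's identity for $f_+$ and $f_-$ on $\Omega$ gives
\[
I\equiv\int_\Omega(|\nabla f_-|^2+f_-^2)=-\int_{x_1=0}f_-\,\partial_1f_-\,dx_2=\frac{e_*^2}{4\pi}K_0(L).
\]
Let $\chi$ be a smooth cutoff that vanishes for $r_+<1$ and equals one for $r_+>2$. On $\Omega$ we use the trial fields
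\[
\bD=\bD_++\chi\nabla f_-,\qquad B=B_+-\nabla\cdot(\chi\nabla f_-),\qquad u=\phi_+-\chi\phi_-,
\]
and we reflect them as in Sec.~\ref{two}, with $u$ odd. If $e>e_c$, we also modify $\bD$ and $B$ near the charge as in (\ref{comb}).

We expand both sides of (\ref{bounds}) about the one-charge solution. All equalities in this paragraph hold up to $O(\exp(-2L))$, which bounds the effects of the cutoff and of the remainder in (\ref{estar}). At zeroth order, the contribution of the missing half-plane is $I/2$. So $\Omega$ contributes $M-I/2$ to the energy and $M+I/2$ to ${\cal J}$. By the field equations, the first-order terms are integrals over the line $x_1=0$, namely
\[
\int\phi_+\,\partial_1f_-\,dx_2=-I,\qquad\int\phi_-\,(\bD_+)_1\,dx_2=-I,
\]
respectively. For $r_+>1$ the Hessians of $h$ and $F$ differ from the identity by $O(K_0^2(r_+))$. In elliptic coordinates,
\[
\int K_0^2(r_+)K_0^2(r_-)\,d^2x\lesssim\int\frac{\exp(-2r_+-2r_-)}{r_+r_-}\,d^2x=2\pi K_0(2L).
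\]
The Taylor remainders are therefore $I/2$ for the energy and $-I/2$ for ${\cal J}$. Both bounds equal $2(M-I)$.

We have shown that
\begin{equation}
\boxed{\,V=2M(e)-\frac{e_*^2}{2\pi}K_0(\theta L)+O(\exp(-2\theta L)).\,}\label{long}
\end{equation}
The effective charge $e_*$, given by (\ref{estar}), exceeds $e$ for $e\le e_c$ and is constant for $e\ge e_c$. Together with (\ref{concave}) and (\ref{short}), this shows that $V$ increases strictly from $0$ to $2M(e)$. The attraction is greatest at contact, where it equals $\beta e$.

We can now compare with (\ref{old}). Equations (\ref{uniform}) and (\ref{V0l}) give
\begin{equation}
V\simeq\frac{e^2}{2\pi}\Big[\ln\frac4{\theta a}+\frac12-\gamma-K_0(\theta L)\Big]-\frac{e^4}{8\pi^3\beta^2L^2}\Big[\ln\frac{4\pi\beta L}{e}-\frac14\Big].\label{new}
\end{equation}
The last term dominates both error terms when $a\ll L\ll\theta^{-1}\Lambda^{-3/2}$. Reference~\cite{Gaete} defines the potential as $e$ times the potential difference, which is twice the energy in the linear theory. This accounts for the different leading coefficient, but not for the new logarithm. Indeed, at $\theta=0$ that quantity is
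\[
2eu_m=\frac{e^2}{\pi}\Big[\ell-\frac{a^2}{L^2}(2\ell-1)+\dots\Big].
\]
The logarithm is thus an effect that is lost when the fields of isolated charges are added.

In summary, the Born-Infeld correction is not a pure $1/L^2$ term at intermediate distances. Below the Born radius the potential becomes linear, whereas (\ref{old}) is unbounded from below. The proposed agreement with the Thirring potential therefore holds in neither regime. Our treatment is classical. We have bounded $e_c$ without computing it, and for $e\ge e_c$ the two-charge formulas refer to the infimum of the energy, which we do not claim is attained.

\end{document}
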